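\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathcal X}
\newcommand{\Ball}{\mathrm B}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\DIV}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Quasi-linearity of the water-waves system]
{A Galilean proof of the quasi-linearity of the water-waves system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~R.~Said proved that the flow map of the water-waves system, with or without
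surface tension, is not uniformly continuous on any ball centred at the origin.
He also proved that it is not $C^1$ when the target space is weakened by less than
half a derivative (with surface tension) or one derivative (without). We give a
short proof of these results, in every dimension, for $s>2+\frac d2$ and over an
arbitrary bottom.

We first present the argument on the Burgers equation with a dispersive term of
order $\alpha<2$. We then carry it over to water waves by subtracting a fixed
harmonic function from the velocity potential. This exhibits the transport term
through an exact identity. Given the local existence theorem, the proof needs only
Sobolev product rules and elliptic regularity in a flat strip.

\medskip
\noindent\textbf{\textit{Keywords---}} Flow map, quasi-linearity, dispersive
Burgers equation, water waves, Galilean transformation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
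\tableofcontents

\section{Introduction}

Counting derivatives does not decide whether a dispersive equation can be solved by
Picard iteration. The regularity of the flow map is a better test, since an
iteration scheme produces a smooth one. Following \cite{MST02,Said}, we call an
evolution equation \emph{quasi-linear} when its flow map is not $C^1$.

Molinet, Saut and Tzvetkov \cite{MST01} showed that the flow map is not $C^2$ for
perturbations of the Burgers equation on $\R$ that are less dispersive than KdV.
Koch and Tzvetkov \cite{KT} disproved uniform continuity for the Benjamin--Ono
equation, by letting a small low-frequency wave shift the phase of a
high-frequency one. Their method was extended to equations of Whitham type by
Arnesen \cite{Arnesen}. Related constructions for the Euler equations without free
surface are due to Himonas and Misio{\l}ek \cite{HM} and to Bourgain and Li
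\cite{BL}. For gravity-capillary waves with a two-dimensional surface, Chen,
Marzuola, Spirn and Wright \cite{CMSW} showed that the flow map is not $C^3$ when
$s<3$.

The quasi-linearity of the water-waves system for $s>2+\frac d2$ is the main result
of Said \cite{Said}, and we know of no other proof. His argument starts from the
paralinearization and symmetrization of \cite{ABZ11,ABZ14}. It pulls the system
back along the characteristics by paracomposition, compares two pulled-back flows,
and separates the supports of two concentrated bumps. The proof below reaches the
same conclusions with the following simplifications:
\begin{itemize}
\item the Cauchy theory is used only through the existence and boundedness of
solutions, and no paradifferential operator appears;
\item the space variable is never transported, and the only change of unknowns is
an explicit subtraction;
\item no equation for the difference of two solutions is needed, because each
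solution is computed at one frequency from an ordinary differential equation.
\end{itemize}

We start with the one-dimensional model. Write $\D$ for $\R$ or $\T$, and
$x^+=\max(x,0)$.

\begin{theorem}\label{thm:model}
Let $0\le\alpha<2$, $s>\frac32$ and $R>0$. Let $T>0$ be a common existence time for
the solutions of
\begin{equation}\label{eq:model}
\partial_tu+u\partial_xu+\partial_x|D|^{\alpha-1}u=0
\end{equation}
with data in the ball $\Ball(0,R)\subset H^s(\D)$. Then the flow map
$\Ball(0,R)\to C([0,T];H^s(\D))$ is not uniformly continuous. For every $\eps'>0$
it is neither Lipschitz nor $C^1$ with values in
$C([0,T];H^{s-1+(\alpha-1)^++\eps'}(\D))$.
\end{theorem}

For $s>\frac52$ this is \cite[Theorem 1.1]{Said}. The first assertion is also
contained in \cite{Arnesen}. We now describe the water-waves problem, in the
setting of \cite{ABZ11,ABZ14}. We write $\norm{\cdot}_\rho$ for the norm of
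$H^\rho$, $\nabla=\nabla_x$ and $\Lambda=\jp{D}=(1-\Delta)^{1/2}$.

\subsection{Assumptions on the domain}
The fluid occupies
\[
\Omega_\eta=\{(x,y)\in\mathcal O:\ y<\eta(x)\},
\]
where the container $\mathcal O\subset\R^d\times\R$ is open and connected. Its
boundary may be empty or arbitrarily rough. The only requirement is
\begin{equation}\label{H}
\mathcal O\text{ contains a strip of fixed width around the graph of }\eta.\tag{H}
\end{equation}
As we work near $\eta=0$, we fix $h>0$ such that
$\R^d\times[-2h,2h]\subset\mathcal O$.\footnote{Such an $h$ also exists if one only
asks for a strip \emph{beneath} the graph, for all $\eta$ in a ball centred at $0$.
Apply that condition to $\eta=0$ and to the translates of small bumps.}
We also fix $\chi\in C^\infty(\R)$ equal to $1$ on $[-h,\infty)$ and to $0$ on
$(-\infty,-\frac32h]$.

\subsection{The equations}
Let $H^{1,0}(\Omega_\eta)$ be the completion, for the norm
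$\norm{\nabla_{x,y}w}_{L^2}$, of the smooth functions $w$ that have a square
integrable gradient and vanish near the surface. The \emph{harmonic extension}
$\phi$ of $\psi\in H^{1/2}(\R^d)$ is defined by
\begin{equation}\label{eq:var}
\phi-\tilde\psi\in H^{1,0}(\Omega_\eta),\qquad
\int_{\Omega_\eta}\nabla_{x,y}\phi\cdot\nabla_{x,y}w=0
\quad\text{for all }w\in H^{1,0}(\Omega_\eta).
\end{equation}
Here $\tilde\psi$ is any $H^1$ lifting of $\psi$ supported in the strip. The
function $\phi$ exists, is unique and does not depend on the lifting. Its $H^1$
norm in the strip is at most $C(\norm{\eta}_{W^{1,\infty}})\norm{\psi}_{1/2}$; see
\cite[\S2.1]{ABZ11} and \cite[\S3.1]{ABZ14}.

Put $(V,B)=(\nabla\phi,\partial_y\phi)|_{y=\eta}$. The Dirichlet--Neumann operator
is $G(\eta)\psi=B-V\cdot\nabla\eta$, and
\begin{equation}\label{eq:VB}
B=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{1+|\nabla\eta|^2},\qquad
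V=\nabla\psi-B\nabla\eta.
\end{equation}
The Zakharov--Craig--Sulem system can be written
\begin{equation}\label{eq:WW}
\begin{cases}
\partial_t\eta=G(\eta)\psi,\\
\partial_t\psi=-g\eta+\kappa H(\eta)-\frac12(|V|^2+B^2)+B\,G(\eta)\psi,
\end{cases}
\qquad H(\eta)=\DIV\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}.
\end{equation}
Here $g>0$, and $\kappa$ equals $1$ with surface tension and $0$ without.

\subsection{Gravity water waves: the Taylor coefficient}
When $\kappa=0$, the Cauchy theory requires a positive lower bound on
$a=-\partial_yP|_{y=\eta}$. The pressure is $P=Q-gy-\frac12|\nabla_{x,y}\phi|^2$,
where $Q$ is the harmonic extension of $g\eta+\frac12(|V|^2+B^2)$. We only need $a$
for a flat surface. There $\partial_y^2\phi=-\DIV V$, so that
\begin{equation}\label{eq:Taylor}
a=g+V\cdot\nabla B-B\DIV V-\tfrac12G(0)(|V|^2+B^2)\qquad\text{when }\eta=0.
\end{equation}

\subsection{Quasi-linearity of the water-waves system}
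The flow map is provided by the theorems of Alazard, Burq and Zuily recalled in
Theorem \ref{thm:ABZ}. In the next two statements, $T>0$ is any common existence
time for small data, and $\Ball(0,R)$ is the set of admissible data of norm less
than $R$ whose solution exists on $[0,T]$. They are Theorems 1.2 and 1.3 of
\cite{Said}.

\begin{theorem}\label{thm:cap}
Let $\kappa=1$, $d\ge1$, $s>2+\frac d2$ and $R>0$. The flow map of \eqref{eq:WW},
\[
H^{s+\frac12}(\R^d)\times H^s(\R^d)\supset\Ball(0,R)\longrightarrow
C([0,T];H^{s+\frac12}\times H^s),
\]
is not uniformly continuous. For every $\eps'>0$ it is neither Lipschitz nor $C^1$
with values in $C([0,T];H^{s+\eps'}\times H^{s-\frac12+\eps'})$.
\end{theorem}

\begin{theorem}\label{thm:grav}
Let $\kappa=0$, $d\ge1$, $s>2+\frac d2$ and $R>0$. The flow map of \eqref{eq:WW},
\[
H^{s+\frac12}(\R^d)\times H^{s+\frac12}(\R^d)\supset\Ball(0,R)\longrightarrow
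C([0,T];H^{s+\frac12}\times H^{s+\frac12}),
\]
is not uniformly continuous. For every $\eps'>0$ it is neither Lipschitz nor $C^1$
with values in $C([0,T];H^{s-\frac12+\eps'}\times H^{s-\frac12+\eps'})$.
\end{theorem}

\begin{remark}\label{rem:grav}
For $\kappa=0$, admissibility includes the nonlinear condition $V_0,B_0\in H^s$. We
prove Theorem \ref{thm:grav} for the restriction of the flow map to small balls of
the Banach space $\{0\}\times H^{s+1}$, which consist of admissible data. So the
theorem holds whether or not $\norm{(V_0,B_0)}_s$ is counted in the size of the
data and in their distance.
\end{remark}

\subsection{Strategy of the proof}
We follow a wave packet of frequency $\lambda$, once in still water and once on a
smooth current of size $\eps$. At time $\tau=1/(\eps\lambda)$ the current has
changed the phase of the packet by an amount of order one. We choose $\eps$ so that
the envelope of the packet has not yet moved at that time. After the current is
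subtracted, the proof has two steps.
\begin{enumerate}
\item In a weaker norm, where the loss of derivatives is paid for by the known
bound on the solution, Duhamel's formula shows that what remains is
$O(\lambda^{-1})$.
\item This makes the nonlinear terms negligible at frequency $\lambda$. There,
Fourier multipliers act as constants, and the equation is solved explicitly.
\end{enumerate}

The phase shift is the mechanism of \cite{KT}. Galilean shifts over vanishing times
are used on the torus in \cite{Molinet,Arnesen}. Vanishing times and a flat initial
surface are also used in \cite{Said}. What we add is the two-step estimate above,
and the choice of a current whose potential is harmonic \emph{across} the free
surface. Splitting a flow into a current and a wave is classical. With this choice
it replaces the Galilean invariance, which a general bottom destroys, and gives an
exact version of Alinhac's good unknown \cite{Alinhac}. The abstract
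paradifferential result \cite[Theorem 3.1]{Said} is bypassed, and we do not reprove
it.

\section{Study of the model equation}\label{sec:model}

\subsection{Prerequisites on the Cauchy problem}
For $s>\frac32$ and $u_0\in H^s(\D)$, equation \eqref{eq:model} has a unique
solution in $C([0,T];H^s)$ with $T=c_s/\norm{u_0}_s$, and
$\norm{u(t)}_s\le2\norm{u_0}_s$ on $[0,T]$. This is the classical energy method;
see \cite[\S2]{Arnesen}.

\subsection{Parameters and key lemma}
This subsection serves for all three theorems. Put $\beta=(\alpha-1)^+<1$. Let
$\lambda$ be an integer tending to infinity, let $\theta\in\{0,1\}$, and take
\begin{equation}\label{eq:param}
\tau=(1+o(1))\frac{\lambda^{-\beta}}{\log\lambda},\qquad
\eps=\frac{\theta}{\lambda\tau}.
\end{equation}
Thus $\tau\lambda^\beta\to0$, $\eps\tau\le\lambda^{-1}$ and
$\eps\lesssim\lambda^{\beta-1}\log\lambda\to0$. Implicit constants never depend on
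$\lambda$, $\theta$ or $t\in[0,\tau]$.

For each $R>0$ we shall construct two solutions, indexed by $\theta$, with data in
$\Ball(0,R)$ and such that
\begin{equation}\label{goal}
\parbox{0.82\textwidth}{their data are at distance $O(1/(\lambda\tau))$, while for
$0\le\nu\le1$ their distance at time $\tau$, measured with $\nu$ fewer derivatives,
is $\gtrsim\lambda^{-\nu}$.}\tag{$*$}
\end{equation}
This implies each theorem. The case $\nu=0$ contradicts uniform continuity. For
$\nu<1-\beta$ the difference quotient is $\gtrsim\lambda^{1-\nu}\tau\to\infty$. So
with a loss of $\nu$ derivatives, or any smaller loss, the flow map is Lipschitz on
no ball centred at $0$. By the mean value inequality it is not $C^1$.

To look at a function near the frequency $\lambda e_1$, we use the norm
\[
[f]=\norm{e^{-i\lambda x_1}f}_{-s-3}=\norm{\jp{D-\lambda e_1}^{-s-3}f}_{L^2}.
\]
Multiplication by a function in a bounded subset of $C_b^\infty$ is bounded for
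$[\,\cdot\,]$, uniformly in $\lambda$.

\begin{lemma}\label{lem:freq}
Let $0\le\rho\le s+1$. The following hold on $\D^d$.
\begin{enumerate}
\item $[f]\lesssim\lambda^{-\rho}\norm{f}_\rho$.
\item Let $0\le\mu\le2$. If $|p(\xi)|\lesssim\jp\xi^\mu$, and
$|\nabla p(\xi)|\lesssim|\xi|^{\mu-1}$ for $|\xi|\ge1$, then
\[
[p(D)f-p(\lambda e_1)f]\lesssim\lambda^{\mu-1-\rho}\norm f_\rho.
\]
\item For $\varphi\in C_c^\infty$ we have
$\norm{\varphi\cos\lambda x_1}_\rho\lesssim\lambda^\rho\norm\varphi_\rho$ and
$[\varphi\cos\lambda x_1]\to\frac12\norm\varphi_{-s-3}$.
\item Let $q\in C_b^\infty$ be real and $\omega\in\R$. If
$[\partial_tz+i(\eps\lambda q+\omega)z]\le K$ on $[0,\tau]$, then, uniformly in
$\omega$,
\[
[z(\tau)-e^{-i\theta q-i\omega\tau}z(0)]\lesssim\tau K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=\jp{\xi-\lambda e_1}$. Point (1) follows from $\lambda\le2n\jp\xi$. For (2)
we use in addition $|p(\xi)-p(\lambda e_1)|\lesssim\lambda^{\mu-1}n^2$. If
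$n\le\lambda/2$ this is the mean value inequality. Otherwise the left side is
$\lesssim n^\mu\lesssim\lambda^{\mu-2}n^2$. Point (3) follows from
$\jp{\xi\pm\lambda e_1}\lesssim\lambda\jp\xi$ and from
$e^{-2i\lambda x_1}\varphi\to0$ in $H^{-s-3}$. For (4), use the integrating factor
$e^{it(\eps\lambda q+\omega)}$. It stays bounded in $C_b^\infty$, as does its
inverse, because $t\eps\lambda\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}
Fix a nonzero $W\in C_c^\infty(\D)$ with $0\le W\le1$. Let $u=u^\theta$ be the
solution with data
\[
u(0)=\eps W+\delta\lambda^{-s}W\cos\lambda x.
\]
For a small fixed $\delta>0$ and large $\lambda$, these data lie in $\Ball(0,R)$,
and $\norm{u(t)}_s\lesssim1$ on $[0,\tau]$. Put $p(\xi)=\xi|\xi|^{\alpha-1}$, with
$p(0)=0$. The function $w=u-\eps W$ solves
\begin{equation}\label{eq:w}
\partial_tw+\eps W\partial_xw+ip(D)w=-w\partial_xw-\eps f,\qquad f=W'u+ip(D)W.
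\end{equation}
Here $\norm f_s\lesssim1$, and $\norm{w\partial_xw}_{s-1}\lesssim\norm w_{s-1}$
since $H^{s-1}$ is an algebra. Duhamel's formula for the unitary group
$e^{-itp(D)}$ gives
\[
\norm{w(t)}_{s-1}\lesssim\lambda^{-1}+\eps\tau+\int_0^t\norm{w(t')}_{s-1}\,dt'.
\]
Hence $\norm{w(t)}_{s-1}\lesssim\lambda^{-1}$ by Gronwall's lemma. We return to
\eqref{eq:w} and apply points (1) and (2) of Lemma \ref{lem:freq}:
\[
[\partial_tw+i(\eps\lambda W+\lambda^\alpha)w]
\lesssim(\eps+\lambda^{\alpha-1}+1)\lambda^{-s}\lesssim\lambda^{\beta-s}.
\]
Since $\tau\lambda^\beta\to0$ and $[\eps W]=o(\lambda^{-s})$, point (4) yields
\[
\big[u^\theta(\tau)-\delta\lambda^{-s}e^{-i\tau\lambda^\alpha}e^{-i\theta W}
W\cos\lambda x\big]=o(\lambda^{-s}).
\]
As $(e^{-iW}-1)W\not\equiv0$, point (3) gives
$[u^1(\tau)-u^0(\tau)]\gtrsim\lambda^{-s}$. Point (1) then gives
$\norm{u^1(\tau)-u^0(\tau)}_{s-\nu}\gtrsim\lambda^{-\nu}$, which is \eqref{goal}.
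\qed

\section{Generalization to a free surface}\label{sec:gen}

From now on $s>2+\frac d2$, $\kappa\in\{0,1\}$ and
\[
\alpha=\kappa+\tfrac12,\qquad\beta=\tfrac\kappa2,\qquad m=s+\tfrac12-\beta.
\]
In both cases the phase space is $H^{s+\frac12}\times H^m$. The product and
composition rules that we use are listed in Appendix \ref{app:products}.

\subsection{Prerequisites on the Cauchy problem}
Put
\[
\mathcal N(\eta,\psi)=\norm\eta_{s+\frac12}+\norm\psi_m+\norm{(V,B)}_{s-\kappa}.
\]
For $\kappa=1$ the last term is controlled by the first two
\cite[\S2.2]{ABZ11}.

\begin{theorem}[Alazard--Burq--Zuily]\label{thm:ABZ}
Call $(\eta_0,\psi_0)$ admissible if $\mathcal N(\eta_0,\psi_0)<\infty$, if
\eqref{H} holds and, when $\kappa=0$, if $a_0\ge c>0$. For such data,
\eqref{eq:WW} has a unique solution
$(\eta,\psi)\in C([0,T];H^{s+\frac12}\times H^m)$ that satisfies \eqref{H} and,
when $\kappa=0$, $(V,B)\in C([0,T];H^s)$ and $a\ge c/2$. The time $T>0$ and a bound
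for $\mathcal N(\eta,\psi)$ on $[0,T]$ depend only on a bound for
$\mathcal N(\eta_0,\psi_0)$, on the width in \eqref{H} and on $c$.
\end{theorem}

See \cite[Theorem 1.1 and Proposition 5.2]{ABZ11} for $\kappa=1$, and
\cite[Theorem 1.2 and Proposition 4.1]{ABZ14} for $\kappa=0$.

\subsection{The change of unknowns}
Fill the container up to height $h$, that is, consider
$\Omega_h=\mathcal O\cap\{y<h\}$. Let $\Phi$ be the harmonic extension to
$\Omega_h$ of a nonzero real function in $C_c^\infty(\R^d)$. By interior estimates,
$\Phi\in H^\infty(\{|y|<\frac34h\})$. Put
\[
W=(W_1,\dots,W_d)=\nabla\Phi(\cdot,0)\in H^\infty(\R^d).
\]

\begin{lemma}\label{lem:Phi}
If $\eta\in H^s$ and $|\eta|\le h/2$, then $\Phi|_{\Omega_\eta}$ is the harmonic
extension of $\Phi(x,\eta(x))$. Moreover $e^{-iW_1}\not\equiv1$.
\end{lemma}

\begin{proof}
The function $\chi(y)\Phi$ is a lifting of $\Phi(x,\eta(x))$, and $(1-\chi(y))\Phi$
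belongs to $H^{1,0}(\Omega_\eta)$. Extension by zero maps $H^{1,0}(\Omega_\eta)$
into $H^{1,0}(\Omega_h)$. So $\Phi$ satisfies \eqref{eq:var} on $\Omega_\eta$.

If $e^{-iW_1}\equiv1$, then the continuous $L^2$ function
$W_1=\partial_1\Phi(\cdot,0)$ vanishes, and hence so does $\Phi(\cdot,0)\in L^2$.
The first part gives $\Phi=0$ in $\Omega_0$. By analyticity $\Phi=0$ in $\Omega_h$,
which contradicts the choice of its boundary value.
\end{proof}

\begin{lemma}\label{lem:boost}
Let $(\eta,\psi)$ be a solution given by Theorem \ref{thm:ABZ} with
$|\eta|\le h/2$. Set
\[
k=\psi-\eps\Phi(x,\eta),\qquad (U,Z)=(\nabla\Phi,\partial_y\Phi)(x,\eta),
\]
and let $(v,b)$ be given by \eqref{eq:VB} with $k$ in place of $\psi$. Then
$(V,B)=(v,b)+\eps(U,Z)$ and
\begin{equation}\label{eq:boost}
\begin{cases}
(\partial_t+\eps U\cdot\nabla)\eta=G(\eta)k+\eps Z,\\
(\partial_t+\eps U\cdot\nabla)k=-g\eta+\kappa H(\eta)+\frac12(b^2-|v|^2)
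-b\,v\cdot\nabla\eta-\frac{\eps^2}2(|U|^2+Z^2).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Phi}, the harmonic extension of $k$ is $\phi-\eps\Phi$. This
gives the formula for $(V,B)$ and the first equation. Next,
$\partial_tk=\partial_t\psi-\eps Z\partial_t\eta$, so
\[
\partial_tk+g\eta-\kappa H(\eta)=-\tfrac12|v+\eps U|^2-\tfrac12(b+\eps Z)^2
+b\big(b+\eps Z-(v+\eps U)\cdot\nabla\eta\big).
\]
The terms linear in $\eps$ add up to
$-\eps U\cdot(v+b\nabla\eta)=-\eps U\cdot\nabla k$.
\end{proof}

\subsection{Definition of the ansatz}
Let $\omega=\big(\jp\lambda(g+\kappa\lambda^2)\big)^{1/2}\simeq\lambda^\alpha$. Let
$\tau$ be the smallest number $\ge\lambda^{-\beta}/\log\lambda$ such that
$e^{i\omega\tau}=i$. Since $\alpha>\beta$, this agrees with \eqref{eq:param}. By
Lemma \ref{lem:Phi} we can fix a real $\varphi\in C_c^\infty(\R^d)$, as small as we
like, with $(e^{-iW_1}-1)\varphi\not\equiv0$. Let
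$(\eta,\psi)=(\eta^\theta,\psi^\theta)$ be the solution with data
\begin{equation}\label{eq:data}
\eta_0=0,\qquad
\psi_0=\eps\Phi(\cdot,0)+\lambda^{\kappa-1-s}\varphi\cos\lambda x_1.
\end{equation}

We have $\norm{\psi_0}_{s+1-\kappa}\lesssim\eps+\norm\varphi_{s+1}$, and the two
data differ by $O(1/(\lambda\tau))$ in every Sobolev norm. By Proposition
\ref{prop:DN}, $G(0)$ maps $H^\rho$ to $H^{\rho-1}$ for $\rho>1+\frac d2$. So for
small $\varphi$ and large $\lambda$ we have $\mathcal N(\eta_0,\psi_0)<R$, and
\eqref{eq:Taylor} gives $a_0\ge g/2$ when $\kappa=0$. Theorem \ref{thm:ABZ} then
bounds $\mathcal N(\eta,\psi)$ on $[0,\tau]$.

In particular $\partial_t\eta=B-V\cdot\nabla\eta$ is bounded in $H^{s-1}$, so that
$\norm{\eta(t)}_{s-1}\lesssim\tau\to0$. Thus Lemma \ref{lem:boost} applies, and the
composition rule \eqref{eq:Moser} gives
\begin{equation}\label{eq:bounds}
\norm{(\eta,U,Z)}_{s+\frac12}+\norm k_m+\norm{(v,b)}_{s-\kappa}\lesssim1,\qquad
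\norm{U-W}_{s-1}\lesssim\norm\eta_{s-1}.
\end{equation}
The weaker norm that we use is
\[
E(t)=\norm{(\eta,k)(t)}_{\X^{s-1}},\qquad\text{where }
\X^\rho=H^\rho\times H^{\rho+1-\alpha}.
\]
Note that $(\eta,k)$ is bounded in $\X^s$. Apply Proposition \ref{prop:DN} with
$r=s-1$, first with $\rho=m$ and then with $\rho=s-1$. We obtain
\begin{equation}\label{eq:DNuse}
\norm{(G(\eta)-\Lambda)k}_{m-1}\lesssim E+\norm\eta_m\norm k_{s-1},\qquad
\norm{(v,b)}_{s-2}\lesssim\norm k_{s-1}.
\end{equation}
For the first bound we used that $\Lambda-|D|$ has order $-1$ and that
$\norm k_{1/2}\le\norm k_{m-2}\le E$. For the second we used \eqref{eq:VB} and the
fact that $H^{s-2}$ is an algebra.

\subsection{Key lemma}
We rewrite \eqref{eq:boost} as
\begin{equation}\label{eq:system}
(\partial_t+\eps W\cdot\nabla)\binom\eta k
+\binom{-\Lambda k}{(g-\kappa\Delta)\eta}=\eps F_0+F_1+F_2.
\end{equation}
Here $F_0=\big(Z,-\frac\eps2(|U|^2+Z^2)\big)$ is bounded in $\X^s$ by
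\eqref{eq:bounds}, and
\[
F_1=\binom{(G(\eta)-\Lambda)k}{\kappa(H(\eta)-\Delta\eta)+\frac12(b^2-|v|^2)},
\qquad
F_2=-\binom{\eps(U-W)\cdot\nabla\eta}{\eps(U-W)\cdot\nabla k+b\,v\cdot\nabla\eta}.
\]

\begin{lemma}\label{lem:key}
Suppose that, on $[0,\tau]$,
\begin{equation}\label{eq:hyp}
\norm{F_1}_{\X^{m-1}}\lesssim E,\qquad
\norm{F_2}_{\X^{s-1}}\lesssim(\eps+E)^{1-\kappa}E.
\end{equation}
Then $\norm{\eta^1(\tau)-\eta^0(\tau)}_{s+\frac12-\nu}\gtrsim\lambda^{-\nu}$ for
$0\le\nu\le1$. In particular \eqref{goal} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: the weaker norm.} The constant coefficient system
$\partial_t\eta=\Lambda k$, $\partial_tk=-(g-\kappa\Delta)\eta$ conserves
\[
\norm\eta_{s-1}^2+\norm{\Lambda^{1/2}(g-\kappa\Delta)^{-1/2}k}_{s-1}^2\simeq E^2.
\]
All the other terms of \eqref{eq:system}, including the transport term, are
$O(\eps+E)$ in $\X^{s-1}$. Moreover
$k(0)=\lambda^{\kappa-1-s}\varphi\cos\lambda x_1$, so $E(0)\lesssim\lambda^{-3/2}$.
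Duhamel's formula gives $E(t)\lesssim\lambda^{-3/2}+\eps\tau+\int_0^tE$, and
therefore
\[
E(t)\lesssim\lambda^{-1}\qquad\text{on }[0,\tau].
\]

\emph{Step 2: the frequency $\lambda$.} For a pair $f=(f_1,f_2)$ put
$[f]=[f_1]+\lambda^{1-\alpha}[f_2]$. By Lemma \ref{lem:freq}(1),
$[f]\lesssim\lambda^{-\rho}\norm f_{\X^\rho}$ for $s-1\le\rho\le s$. Step 1 and
\eqref{eq:hyp} give
\[
[\eps F_0+F_1+F_2]\lesssim
\eps\lambda^{-s}+\lambda^{-m}+(\eps+\lambda^{-1})^{1-\kappa}\lambda^{-s}
\lesssim\lambda^{-m}.
\]
Indeed $m=s$ if $\kappa=1$, while $m=s+\frac12$ and $\eps\lesssim\lambda^{-1/2}$ if
$\kappa=0$.

On the left of \eqref{eq:system}, replace $\nabla$, $\Lambda$ and $\Delta$ by
$i\lambda e_1$, $\jp\lambda$ and $-\lambda^2$. By Lemma \ref{lem:freq}(2), the
three errors are bounded in the norm $[\,\cdot\,]$ by constant multiples of
\[
\eps\lambda^{-s}\norm{(\eta,k)}_{\X^s},\qquad\lambda^{-m}\norm k_m,\qquad
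\kappa\lambda^{-s}\norm\eta_{s+\frac12}.
\]
Each is $O(\lambda^{-m})$. What is left is a harmonic oscillator. Since
$\jp\lambda/\omega\simeq\lambda^{1-\alpha}$, the functions
$z_\pm=\eta\pm i\jp\lambda\omega^{-1}k$ satisfy
\[
[\partial_tz_\pm+i(\eps\lambda W_1\pm\omega)z_\pm]\lesssim\lambda^{-m}.
\]
Our choice of $\tau$ gives $e^{\mp i\omega\tau}z_\pm(0)=\jp\lambda\omega^{-1}k(0)$.
As $\eta=\frac12(z_++z_-)$, Lemma \ref{lem:freq}(4) yields
\[
\Big[\eta^\theta(\tau)-\frac{\jp\lambda}\omega\lambda^{\kappa-1-s}
e^{-i\theta W_1}\varphi\cos\lambda x_1\Big]
\lesssim\tau\lambda^{-m}=\tau\lambda^\beta\lambda^{-s-\frac12}
=o(\lambda^{-s-\frac12}).
\]
Here $\jp\lambda\omega^{-1}\lambda^{\kappa-1-s}\simeq\lambda^{-s-\frac12}$, and
$(e^{-iW_1}-1)\varphi\not\equiv0$. So Lemma \ref{lem:freq}(3) gives
$[\eta^1(\tau)-\eta^0(\tau)]\gtrsim\lambda^{-s-\frac12}$. Lemma \ref{lem:freq}(1)
with $\rho=s+\frac12-\nu$ concludes the proof.
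\end{proof}

It remains to check \eqref{eq:hyp} in each of the two cases.

\section{Quasi-linearity of the water-waves system with surface tension}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Here $m=s$ and $\X^{s-1}=H^{s-1}\times H^{s-\frac32}$. We must show that $F_1$ and
$F_2$ are $O(E)$ in this space. Interpolating between $E$ and the bounds
\eqref{eq:bounds}, we get
\[
\norm\eta_s\lesssim E^{1/3},\qquad\norm k_{s-1}\lesssim E^{2/3}.
\]
So \eqref{eq:DNuse} gives $\norm{(G(\eta)-\Lambda)k}_{s-1}\lesssim E$ and
$\norm{(v,b)}_{s-2}\lesssim E^{2/3}$. As $(v,b)$ is bounded in $H^{s-1}$, one more
interpolation gives $\norm{(v,b)}_{s-\frac32}\lesssim E^{1/3}$. Now
$H^{s-2}\subset L^\infty$, and $\nabla\eta$ is bounded in the algebra
$H^{s-\frac32}$. Hence \eqref{eq:product} implies
\[
\norm{b^2-|v|^2}_{s-\frac32}+\norm{b\,v\cdot\nabla\eta}_{s-\frac32}
\lesssim E^{2/3}E^{1/3}=E.
\]
Next, $H(\eta)-\Delta\eta$ is the divergence of
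$\big((1+|\nabla\eta|^2)^{-1/2}-1\big)\nabla\eta$. By \eqref{eq:product} and
\eqref{eq:Moser},
\[
\norm{H(\eta)-\Delta\eta}_{s-\frac32}
\lesssim\norm{\nabla\eta}_{L^\infty}\norm\eta_{s+\frac12}\lesssim E.
\]
Finally $(U-W)\cdot\nabla\eta$ and $(U-W)\cdot\nabla k$ are $O(E)$ in the algebra
$H^{s-1}$, by \eqref{eq:bounds}. Thus \eqref{eq:hyp} holds, and Lemma
\ref{lem:key} gives \eqref{goal}.
\end{proof}

\section{Quasi-linearity of the gravity water waves}

\begin{proof}[Proof of Theorem \ref{thm:grav}]
Here $m=s+\frac12$, $\X^{s-1}=H^{s-1}\times H^{s-\frac12}$ and
$\X^{m-1}=H^{s-\frac12}\times H^s$. Since $\norm k_{s-1}\le E$, the estimates
\eqref{eq:DNuse} give
\[
\norm{(G(\eta)-\Lambda)k}_{s-\frac12}\lesssim E,\qquad
\norm{(v,b)}_{L^\infty}\lesssim E.
\]
As $(v,b)$ is bounded in $H^s$, \eqref{eq:product} gives
$\norm{b^2-|v|^2}_s\lesssim E$. This proves the bound on $F_1$.

Each of $b$, $v$, $\nabla\eta$, $\nabla k$ and $U-W$ is $O(E)$ in $L^\infty$ and
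$O(1)$ in $H^{s-\frac12}$. By \eqref{eq:product}, a product of two of them is
$O(E)$ in $H^{s-\frac12}$, and a product of three is $O(E^2)$. Hence
$\norm{F_2}_{\X^{s-1}}\lesssim\eps E+E^2$. Thus \eqref{eq:hyp} holds, and Lemma
\ref{lem:key} gives \eqref{goal}. The data \eqref{eq:data} are small and at
distance $O(1/(\lambda\tau))$ in $\{0\}\times H^{s+1}$, as announced in Remark
\ref{rem:grav}.
\end{proof}

\begin{remark}
Given the periodic version of Theorem \ref{thm:ABZ}, both proofs apply on $\T^d$.
Take a nonconstant boundary value for $\Phi$. The argument of Lemma \ref{lem:Phi}
shows that $\Phi(\cdot,0)$ is not constant, so $W_1\not\equiv0$ after relabelling
the coordinates. As $W_1$ has mean zero, $e^{-iW_1}\not\equiv1$. Nothing else
changes.
\end{remark}

\appendix

\section{Products and compositions in Sobolev spaces}\label{app:products}

For $\rho>\frac d2$ we use the classical Moser estimates
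\begin{align}
\norm{f_1f_2}_\rho&\lesssim\norm{f_1}_{L^\infty}\norm{f_2}_\rho
+\norm{f_1}_\rho\norm{f_2}_{L^\infty},\label{eq:product}\\
\norm{\Psi(\cdot,f)-\Psi(\cdot,0)}_\rho&\le C(\Psi,\norm f_{L^\infty})\norm f_\rho.
\label{eq:Moser}
\end{align}
In \eqref{eq:Moser}, $f$ is real and possibly vector valued, and $\Psi(x,y)$ is
smooth with bounded derivatives for $y$ in a fixed ball around $0$ containing a
neighbourhood of the range of $f$. By extension, both estimates also hold on a flat
strip of $\R^{d+1}$, for $\rho>\frac{d+1}2$.

\section{An estimate for the Dirichlet--Neumann operator}

Tame estimates of the following kind are classical. We include a proof because the
bottom is arbitrary. It combines the cut-off of \cite[\S2.2]{ABZ11} with a
regularizing change of variables as in \cite{Lannes,ABZ14}.

\begin{proposition}\label{prop:DN}
Let $\rho\ge r>1+\frac d2$. There is $c>0$ such that, for all
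$\eta,k\in H^\rho(\R^d)$ with $\norm\eta_r\le c$,
\[
\norm{G(\eta)k-|D|k}_{\rho-1}\lesssim
K:=\norm\eta_r\norm k_\rho+\norm\eta_\rho\norm k_r+\norm k_{1/2}.
\]
\end{proposition}

\begin{proof}
Let $S=\R^d\times(-2h,0)$ and $|f|_\sigma=\norm f_{H^{\sigma-1/2}(S)}$, for
$\sigma\in\{r,\rho\}$. Note that $|\cdot|_r$ controls the $L^\infty$ norm. In this
proof $\nabla$, $\DIV$ and $\Delta$ act on $(x,z)\in S$. Put
\[
\zeta=\chi(2z)e^{z\Lambda}\eta,\qquad u_0=\chi(z)e^{z|D|}k.
\]
Then $|\nabla\zeta|_\sigma\lesssim\norm\eta_\sigma$ and
$|\nabla u_0|_\sigma\lesssim\norm k_\sigma$. For small $c$, the map
$(x,z)\mapsto(x,z+\zeta)$ is a diffeomorphism from $S$ onto $\{-2h<y<\eta\}$, equal
to the identity for $z\le-\frac34h$.

Let $\phi$ be the harmonic extension of $k$, and let $u=\chi(z)\phi(x,z+\zeta)$.
The chain rule gives
\[
\DIV\big((I+A)\nabla u\big)=2\chi'\partial_z\phi+\chi''\phi,\qquad
A=\begin{pmatrix}\partial_z\zeta\,I_d&-\nabla_x\zeta\\[2pt]
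-(\nabla_x\zeta)^\top&
\dfrac{|\nabla_x\zeta|^2-\partial_z\zeta}{1+\partial_z\zeta}\end{pmatrix}.
\]
It also shows that $G(\eta)k$ is the last component of $(I+A)\nabla u$ at $z=0$. By
\eqref{eq:Moser}, $|A|_\sigma\lesssim\norm\eta_\sigma$. The function
$w=u-u_0\in H_0^1(S)$ solves
\begin{equation}\label{eq:elliptic}
\Delta w=f-\DIV\big(A\nabla(u_0+w)\big),\qquad
f=(2\chi'\partial_z+\chi'')(\phi-e^{z|D|}k).
\end{equation}
The source $f$ is supported in $-\frac32h\le z\le-h$. By interior estimates for
harmonic functions, it is $O(\norm k_{1/2})$ in every Sobolev norm.

Define $w_n\in H^1_0(S)$ by $w_0=0$ and
$\Delta w_{n+1}=f-\DIV(A\nabla(u_0+w_n))$. Since $A$ is small in $L^\infty$, this
iteration is a contraction in $H_0^1(S)$, and $w_n\to w$ by \eqref{eq:elliptic}.
Regularity for the Dirichlet Laplacian on $S$ and \eqref{eq:product} give
\[
|\nabla w_{n+1}|_\sigma\le C\Big(\norm k_{1/2}
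+\norm\eta_r\big(\norm k_\sigma+|\nabla w_n|_\sigma\big)
+\norm\eta_\sigma\big(\norm k_r+|\nabla w_n|_r\big)\Big).
\]
Take $c\le1/(4C)$. By induction, the case $\sigma=r$ gives
$|\nabla w_n|_r\lesssim\norm k_r$ uniformly in $n$. The case $\sigma=\rho$ then
gives $|\nabla w_n|_\rho\lesssim K$. The same bounds hold for $w$, and
\eqref{eq:product} gives $|A\nabla u|_\rho\lesssim K$.

Finally $\partial_zu_0|_{z=0}=|D|k$, so $G(\eta)k-|D|k$ is the last component of
$\nabla w+A\nabla u$ at $z=0$. The trace theorem
$H^{\rho-1/2}(S)\to H^{\rho-1}(\R^d)$ completes the proof.
\end{proof}

\end{document}
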